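\documentclass[reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{{\mathbf I}^\theta_T}
\newcommand{\Cth}{{\mathbf C}_\theta}
\newcommand{\Sth}{{\mathbf S}_\theta}
\newcommand{\Sob}{L^2(0,T;\mc H^1)}
\allowdisplaybreaks

\title[Large deviations for the SSEP with slow boundary: a short proof]{A short proof of the large deviations principle\\ for the SSEP with non-critical slow boundary}
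\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Franco, Gon\c calves and Neumann on the dynamical large deviations of the one-dimensional symmetric simple exclusion process coupled to reservoirs at rate $n^{-\theta}$, $\theta\neq1$. The Dirichlet regime $\theta<1$ and the Neumann regime $\theta>1$ are treated together. The only probabilistic input is one family of exponential martingales. Their exponents are corrected by explicit terms, so that on every trajectory they are close to continuous functions of the empirical measure. Varadhan's lemma then gives an identity for any subsequential rate function. The upper bound is immediate from this identity, and the lower bound follows from it and an $L^1$ estimate for the heat equation. We use no superexponential replacement lemma, no hydrodynamic limit of a perturbed process and no smoothing of trajectories.
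\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s1}

The symmetric simple exclusion process (SSEP) is a system of random walks in which jumps onto occupied sites are forbidden. Placed on an interval between two reservoirs, it is a basic model of a conductor out of equilibrium, and one for which the probability of an atypical macroscopic evolution can be computed rigorously. We refer to \cite{kl} for background.

Suppose that the interval has length $n$ and that the reservoirs, of densities $\alpha$ and $\beta$, act at rate $n^{-\theta}$. Baldasso, Menezes, Neumann and Souza \cite{bmns} showed that in the diffusive scaling the density follows the heat equation, with Dirichlet, Robin or Neumann boundary conditions according to whether $\theta<1$, $\theta=1$ or $\theta>1$. The corresponding large deviations principle was obtained for $\theta=0$ in \cite{bdgjl} (see also \cite{blm,flm}), for $\theta\in(0,1)\cup(1,\infty)$ by Franco, Gon\c calves and Neumann \cite{fgn}, and for $\theta=1$ in \cite{fgln}. The purpose of this paper is to give a simpler proof of the theorem of \cite{fgn}.

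All these large deviations results are proved by the scheme of Kipnis, Olla and Varadhan \cite{kov}. In \cite{fgn} it runs as follows. Dirichlet form bounds give superexponential replacement lemmas, in the bulk and at the boundary, and an energy estimate. A minimax argument gives the upper bound. The hydrodynamic limit of a weakly asymmetric process gives the lower bound at smooth trajectories. Finally, several successive regularizations, as in \cite{blm,lt}, extend the lower bound to all trajectories.

Our argument has three ingredients. The first is a correction of the usual exponential martingale. We evaluate the test function at points chosen so that each slow bond has a length equal to its resistance, and this cancels the terms containing the boundary occupation variables. We also add a small quadratic function of the configuration, whose drift cancels the products $\eta(x)\eta(x+1)$. What remains is a continuous function of the empirical measure, up to an error that is small on \emph{every} trajectory. The proof is a Taylor expansion.

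The second ingredient is compactness. The laws of the empirical measure are exponentially tight, so along subsequences they satisfy a large deviations principle with some rate function $\tilde I$. Since the martingales have mean one, Varadhan's lemma gives
\begin{equation}\label{intro}
\sup_\rho\big\{J_H(\rho)-\tilde I(\rho)\big\}\;=\;0\qquad\text{for every test function }H\,,
\end{equation}
where $J_H$ are the functionals whose supremum $I$ is the expected rate function. The inequality ``$\leq$'' in \eqref{intro} says that $\tilde I\geq I$, which is the upper bound.

The third ingredient turns the inequality ``$\geq$'' into the lower bound. Given $\rho$, take $H$ almost optimal for $I(\rho)$. An $L^1$ estimate shows that any almost maximizer in \eqref{intro} is close to $\rho$ and has almost the same cost. No regularity of $\rho$ is needed. The computation behind this estimate also shows that finite cost implies finite energy.

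These devices have precedents. Extracting a subsequential rate function and identifying it through exponential martingales is the method of Puhalskii \cite{puh}. Perturbed test functions are used systematically in large deviations by Feng and Kurtz \cite{fk}, and test functions adapted to the conductances are familiar from exclusion processes in inhomogeneous media \cite{gj}. Two-point functions with a singularity on the diagonal are used to compare collision times with local densities for interacting Brownian motions, for instance by Seo \cite{seo}. Quadratic tilts of the SSEP are used by Bodineau and Dagallier \cite{bd} to study correlations. The $L^1$ method is classical for viscous conservation laws. It was applied to the controlled equation of the SSEP on the torus by Dirr, Fehrman and Gess \cite{dfg}, and the use of well-posedness with square integrable controls to close the gap between upper and lower bounds appears in work of Fehrman and Gess \cite{fg} on the zero-range process. That finite cost implies finite energy was observed for $\theta=0$ in \cite{blm}. The convex combination with the hydrodynamic solution in Section~\ref{s6} is a standard step of the classical proofs. What is done here is to combine these ideas into a complete proof that needs none of the results of the works just mentioned, except for the general facts listed in Subsection~\ref{tools}. The proof relies on two special features of the SSEP: its bulk generator preserves quadratic functions, and its mobility is concave.

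Section~\ref{s2} states the theorem. Section~\ref{s3} contains the martingale computation and Section~\ref{s4} the analysis of the rate function. The upper and lower bounds are proved in Sections~\ref{s5} and~\ref{s6}.

\section{Statement of results}\label{s2}

\subsection{The model}
Fix $\alpha,\beta\in(0,1)$, $T>0$ and $\theta\in[0,1)\cup(1,\infty)$. Let $\Sigma_n=\{1,\dots,n-1\}$ and $\Omega_n=\{0,1\}^{\Sigma_n}$. For $\eta\in\Omega_n$, write $\eta^{x,x+1}$ for the configuration with the values at $x$ and $x+1$ exchanged, and $\eta^x$ for the configuration with the value at $x$ flipped. With $r_1=\alpha$ and $r_{n-1}=\beta$, set
\begin{align*}
(\mc L_nf)(\eta)\;=\;&\sum_{x=1}^{n-2}\big[f(\eta^{x,x+1})-f(\eta)\big]\\
&+\frac1{n^\theta}\sum_{x\in\{1,n-1\}}\big[r_x(1-\eta(x))+(1-r_x)\eta(x)\big]\big[f(\eta^x)-f(\eta)\big]\,.
\end{align*}
We study the Markov process $\{\eta_t:t\in[0,T]\}$ with generator $n^2\mc L_n$.

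\subsection{Empirical measure}
Let $\mc M$ be the compact space of positive measures on $[0,1]$ of mass at most one, with the weak topology. The empirical measure is
\[
\pi^n(\eta)\;=\;\frac1n\sum_{x\in\Sigma_n}\eta(x)\,\delta_{x/n}\,,\qquad \pi^n_t\;=\;\pi^n(\eta_t)\,.
\]
Fix a measurable profile $\gamma:[0,1]\to[0,1]$ bounded away from $0$ and $1$, and configurations $\eta^n\in\Omega_n$ such that $\pi^n(\eta^n)\to\gamma(u)\,du$ in $\mc M$. We write $\bb P_n$ and $\bb E_n$ for the law and expectation of the process started from $\eta^n$. The law of $\{\pi^n_t:t\in[0,T]\}$ on the Skorohod space $\mc D=D([0,T],\mc M)$ is denoted by $\bb Q_n$.

\subsection{Notations}\

$\bullet$ The bracket $\<\cdot,\cdot\>$ is the integral of a function against a measure, or the inner product of $L^2[0,1]$. On $[0,T]\times[0,1]$, the $L^2$ inner product is $\<\!\<\cdot,\cdot\>\!\>$ and the $L^p$ norm is $\|\cdot\|_p$. A subscript $t$ denotes evaluation at time $t$, and $\mc H^1$ is the Sobolev space $H^1(0,1)$.\smallskip

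$\bullet$ $\mc D_0$ is the set of $\pi\in\mc D$ such that, for all $t$, $\pi_t(du)=\rho_t(u)\,du$ with $0\leq\rho_t\leq1$. We identify $\pi$ with $\rho$. For $\rho\in\mc D_0$, put
\[
\|G\|_\rho^2\;=\;\<\!\<\chi(\rho),G^2\>\!\>\,,\qquad\text{where }\chi(r)=r(1-r)\,.
\]

$\bullet$ $C^{1,2}$ is the set of functions $H$ on $[0,T]\times[0,1]$ such that $H$, $\p_tH$, $\p_uH$ and $\Delta H=\p_u^2H$ are continuous, and $C^{1,2}_0$ is the subset of those vanishing at $u=0$ and $u=1$. We set $\Cth=C_0^{1,2}$ if $\theta<1$ and $\Cth=C^{1,2}$ if $\theta>1$.

\subsection{Large deviations principle}
For $H\in C^{1,2}$ and $\pi\in\mc D$, let
\begin{equation}\label{ell}
\ell_H(\pi)\;=\;\<\pi_T,H_T\>-\<\gamma,H_0\>-\int_0^T\Big\{\<\pi_t,(\p_t+\Delta)H_t\>+\alpha\,\p_uH_t(0)-\beta\,\p_uH_t(1)\Big\}\,dt\,.
\end{equation}
Let $\mc A_\theta$ be the set of $\rho\in\mc D_0\cap\Sob$ such that $\rho_0=\gamma$ and, in the case $\theta>1$, $\<\rho_t,1\>=\<\gamma,1\>$ for all $t$. For $\rho\in\mc A_\theta$, define $\ell^\theta_H(\rho)=\ell_H(\rho)$ if $\theta<1$, and
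\begin{equation}\label{ellN}
\ell^\theta_H(\rho)\;=\;\<\rho_T,H_T\>-\<\gamma,H_0\>-\<\!\<\rho,\p_tH\>\!\>+\<\!\<\p_u\rho,\p_uH\>\!\>\qquad\text{if }\theta>1\,.
\end{equation}

\begin{definition}\label{def}
The rate function $\I(\cdot\,|\gamma):\mc D\to[0,\infty]$ equals $+\infty$ outside $\mc A_\theta$, and
\[
\I(\rho|\gamma)\;=\;\sup_{H\in\Cth}\big\{\ell_H^\theta(\rho)-\|\p_uH\|_\rho^2\big\}\qquad\text{for }\rho\in\mc A_\theta\,.
\]
\end{definition}

\begin{remark}\rm
This is the rate function of \cite{fgn}, with two conventions made explicit. Finite energy means $\rho\in\Sob$; the square on the $L^2$ norm is missing from the displayed definition of the energy in \cite{fgn}. The constraint $\rho_0=\gamma$ is implicit there. It cannot be dropped, since otherwise the heat flow from another profile would have zero cost.
\end{remark}

\begin{theorem}\label{LDP}
The function $\I(\cdot\,|\gamma)$ has compact level sets, and the following bounds hold.
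\begin{enumerate}[a)]
\item {\bf (Upper bound)} If $\mc C\subset\mc D$ is closed, then
\[
\varlimsup_{n\to\infty}\tfrac1n\log\bb Q_n[\mc C]\;\leq\;-\inf_{\pi\in\mc C}\I(\pi|\gamma)\,.
\]
\item {\bf (Lower bound)} If $\mc O\subset\mc D$ is open, then
\[
\varliminf_{n\to\infty}\tfrac1n\log\bb Q_n[\mc O]\;\geq\;-\inf_{\pi\in\mc O}\I(\pi|\gamma)\,.
\]
\end{enumerate}
\end{theorem}

For $\theta>0$ and continuous $\gamma$, this is the main theorem of \cite{fgn}.

In the proof we work with test functions satisfying the boundary condition of the regime:
\[
\Sth\;=\;\begin{cases}C_0^{1,2}\,,&\text{if }\theta<1\,,\\ \{H\in C^{1,2}:\p_uH_t(0)=\p_uH_t(1)=0\text{ for all }t\}\,,&\text{if }\theta>1\,.\end{cases}
\]
For $\rho\in\mc D_0$ and $H\in\Sth$, let
\begin{equation}\label{I}
J_H(\rho)\;=\;\ell_H(\rho)-\|\p_uH\|_\rho^2\,,\qquad I(\rho)\;=\;\sup_{H\in\Sth}J_H(\rho)\,,
\end{equation}
and let $I=+\infty$ outside $\mc D_0$. No constraint on the energy, mass or initial value is imposed in \eqref{I}. Nevertheless $I=\I(\cdot\,|\gamma)$, as we show in Proposition~\ref{same}.

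\subsection{General facts}\label{tools}
Besides Doob's inequality, the Riesz representation theorem and Fourier series, we use the following textbook results.

\begin{enumerate}[(F1)]
\item If $F_t(\eta)$ is continuously differentiable in $t$, then
\begin{equation}\label{mart}
M_t\;=\;\exp\Big\{F_t(\eta_t)-F_0(\eta_0)-\int_0^t\big(e^{-F_s}(\p_s+n^2\mc L_n)e^{F_s}\big)(\eta_s)\,ds\Big\}
\end{equation}
is a positive martingale of mean one \cite[Appendix 1, \S7]{kl}.

\item Given a metric $d$ for $\mc M$, the Skorohod modulus $\omega'(\pi,\delta)$ of $\pi\in\mc D$ decreases to $0$ as $\delta\downarrow0$ and, for small $\delta$, is at most $\sup_{|t-s|\leq2\delta}d(\pi_t,\pi_s)$. As $\mc M$ is compact, a subset of $\mc D$ on which $\omega'(\cdot,\delta)\to0$ uniformly is relatively compact \cite[Chapter 4, \S1]{kl}.

\item Let $\{Q_n\}$ be probability measures on a Polish space which are exponentially tight: for each $L$ there is a compact set $\mc K$ with $\varlimsup_n\frac1n\log Q_n[\mc K^\complement]\leq-L$. Then every subsequence has a further subsequence that satisfies a large deviations principle at speed $n$, with a rate function $\tilde I$ having compact level sets \cite[Lemma 4.1.23]{dz}. Along it,
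\[
\tfrac1n\log\int e^{n\Psi}\,dQ_n\;\longrightarrow\;\sup\{\Psi-\tilde I\}
\]
for every bounded continuous $\Psi$ (Varadhan's lemma, \cite[Theorem 4.3.1]{dz}).

\item Let $\lambda$ solve the heat equation with $\lambda_0=\gamma$, with boundary values $\alpha,\beta$ if $\theta<1$ and with zero Neumann conditions if $\theta>1$. Then $\lambda\in C([0,T];L^2)\cap\Sob$, and $\lambda$ is bounded away from $0$ and $1$ by the maximum principle. Integration by parts gives $\ell_H(\lambda)=0$ for all $H\in\Sth$. In particular $\lambda\in\mc A_\theta$ and $I(\lambda)=0$.
\end{enumerate}

\section{Exponential martingales}\label{s3}

Throughout this section we fix $H\in\Sth$, a smooth function $\phi\geq0$ on $[0,T]\times\bb R$ supported in $[0,T]\times[a,1-a]$ for some $a\in(0,\frac12)$, and $\eps\in(0,a)$. The function $\phi$ will eventually approximate $(\p_uH)^2$.

We write $O(\eps)$ for a quantity bounded by $C\eps$, where $C$ depends only on $H$, $\phi$ and $T$. We write $o(1)$ for a quantity bounded by a deterministic sequence that vanishes as $n\to\infty$ and may depend on $\eps$. Both bounds are uniform in the time, the site and the configuration.

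We shall apply (F1) to $F=A+B$, with $A$ linear and $B$ quadratic in $\eta$.

\subsection{The linear part}
Let $b=n^\theta$ if $\theta<1$ and $b=1$ if $\theta>1$. Define
\[
h=\frac1{n-2+2b}\,,\qquad u_x=(x-1+b)h\,,\qquad A_t(\eta)=\sum_{x\in\Sigma_n}H_t(u_x)\,\eta(x)\,.
\]
The points $u_x$ have spacing $h$, and $u_1=1-u_{n-1}=bh$. Since $b/n\to0$, we have $nh\to1$ and $u_x=x/n+o(1)$.

\begin{lemma}\label{linear}
We have
\begin{align}
n\mc L_nA_t&\;=\;\<\pi^n,\Delta H_t\>+\alpha\,\p_uH_t(0)-\beta\,\p_uH_t(1)+o(1)\,,\label{A1}\\
n\big[A_t(\eta^{x,x+1})-A_t(\eta)\big]&\;=\;\big(\eta(x)-\eta(x+1)\big)\,\p_uH_t(\tfrac xn)+o(1)\,,\qquad 1\leq x\leq n-2\,,\label{A2}\\
n^{1-\theta}\big[A_t(\eta^x)-A_t(\eta)\big]^2&\;=\;o(1)\,,\qquad x\in\{1,n-1\}\,.\label{A3}
\end{align}
\end{lemma}

\begin{proof}
We omit $t$. Put $d_x=n[H(u_{x+1})-H(u_x)]$ for $1\leq x\leq n-2$, and
\[
d_0=n^{1-\theta}H(u_1)\,,\qquad d_{n-1}=-n^{1-\theta}H(u_{n-1})\,.
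\]
We claim that
\begin{equation}\label{dx}
d_x\;=\;\p_uH(\tfrac xn)+o(1)\qquad\text{for all }0\leq x\leq n-1\,.
\end{equation}
This is clear for $1\leq x\leq n-2$. If $\theta<1$, then $H(0)=0$ and $u_1=n^\theta h$, so $d_0=nh\,[H(u_1)-H(0)]/u_1=\p_uH(0)+o(1)$. If $\theta>1$, then $d_0=o(1)$ and $\p_uH(0)=0$. The right endpoint is symmetric, so \eqref{dx} holds, and \eqref{A2} follows.

For $x=1$, the left side of \eqref{A3} is $|d_0H(u_1)|$. Both factors are bounded. The second is $o(1)$ if $\theta<1$, and the first is $o(1)$ if $\theta>1$. The same applies to $x=n-1$.

Finally, with the convention $\eta(0)=\alpha$ and $\eta(n)=\beta$,
\[
n\mc L_nA\;=\;\sum_{x=0}^{n-1}d_x\big(\eta(x)-\eta(x+1)\big)\;=\;\alpha d_0-\beta d_{n-1}+\sum_{x=1}^{n-1}(d_x-d_{x-1})\,\eta(x)\,.
\]
In the last sum, the terms $x=1$ and $x=n-1$ are $o(1)$ by \eqref{dx}. For the other terms, $n(d_x-d_{x-1})=\Delta H(\frac xn)+o(1)$ by Taylor's formula. This proves \eqref{A1}.
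\end{proof}

\subsection{The quadratic part}
Let $\iota_\eps(r)=\eps^{-1}(1-|r|/\eps)_+$, a continuous probability density on $\bb R$. For $\mu\in\mc M$, let
\begin{equation}\label{Q}
Q^\eps_t(\mu)\;=\;\iint\phi_t\big(\tfrac{u+v}2\big)\,\iota_\eps(v-u)\,\mu(du)\,\mu(dv)\,.
\end{equation}
Define
\[
K_t(u,v)=-\frac\eps6\,\phi_t\Big(\frac{u+v}2\Big)\Big(1-\frac{v-u}\eps\Big)_+^3\,,\qquad
B_t(\eta)=\frac1n\sum_{x<y}K_t\big(\tfrac xn,\tfrac yn\big)\,\eta(x)\eta(y)\,.
\]
The kernel $K_t$ is of class $C^2$. On $\{u\leq v\}$ it vanishes unless $v-u<\eps$ and $u,v\in[\frac a2,1-\frac a2]$. On the same set $K$ and $\p_tK$ are $O(\eps)$, the gradient of $K_t$ is bounded uniformly in $\eps$, and differentiation gives
\begin{equation}\label{K}
(\p_v-\p_u)K_t(u,u)=\phi_t(u)\,,\qquad(\p_u^2+\p_v^2)K_t(u,v)=-2\,\phi_t\big(\tfrac{u+v}2\big)\,\iota_\eps(v-u)+O(\eps)\,.
\end{equation}

\begin{lemma}\label{quadratic}
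For large $n$, the function $B_t$ does not depend on $\eta(1)$ or $\eta(n-1)$. The quantities $\frac1nB_t$, $\frac1n\p_tB_t$ and $n[B_t(\eta^{x,x+1})-B_t(\eta)]$ are $O(\eps)+o(1)$, and
\begin{equation}\label{B1}
n\mc L_nB_t\;=\;\frac1n\sum_{x=1}^{n-2}\phi_t(\tfrac xn)\,\eta(x)\eta(x+1)-Q_t^\eps(\pi^n)+O(\eps)+o(1)\,.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from the support of $K$, and the bounds on $B_t$ and $\p_tB_t$ follow from those on $K$ and $\p_tK$. An exchange across the bond $\{x,x+1\}$ swaps the coefficients of the pairs $\{x,y\}$ and $\{x+1,y\}$, for $y\neq x,x+1$. The corresponding values of $K$ differ by at most $C/n$, and both vanish except for at most $2\eps n+2$ values of $y$. This gives the bound on the increment.

Collecting the coefficient of each product $\eta(x)\eta(y)$, we find
\[
n\mc L_nB_t\;=\;\sum_{x<y}\Gamma(x,y)\,\eta(x)\eta(y)\,,\qquad\Gamma(x,y)=\sum_{(x',y')}\Big[K_t\big(\tfrac{x'}n,\tfrac{y'}n\big)-K_t\big(\tfrac xn,\tfrac yn\big)\Big]\,,
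\]
where $(x',y')$ runs over the nearest neighbours of $(x,y)$ in $\bb Z^2$ with $x'<y'$. The ends of $\Sigma_n$ play no role, because $K$ vanishes near them. If $y\geq x+2$, all four neighbours are present. If $y=x+1$, only $(x-1,x+1)$ and $(x,x+2)$ are. Taylor's formula and \eqref{K} give
\begin{align*}
n^2\,\Gamma(x,y)&\;=\;-2\,\phi_t\big(\tfrac{x+y}{2n}\big)\,\iota_\eps\big(\tfrac{y-x}n\big)+O(\eps)+o(1)\qquad\text{for }y\geq x+2\,,\\
n\,\Gamma(x,x+1)&\;=\;\phi_t(\tfrac xn)+o(1)\,.
\end{align*}
We obtain \eqref{B1} by summing, since the pairs with $|x-y|\leq1$ contribute $o(1)$ to $Q^\eps_t(\pi^n)$.
\end{proof}

\subsection{The martingale as a function of the empirical measure}

\begin{proposition}\label{expansion}
Let $M$ be the martingale \eqref{mart} with $F=A+B$. For $0\leq s\leq t\leq T$ and every trajectory,
\[
\frac1n\log\frac{M_t}{M_s}\;=\;\<\pi_t^n,H_t\>-\<\pi^n_s,H_s\>-\int_s^tU_r\,dr+O(\eps)+o(1)\,,
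\]
where
\[
U_r\;=\;\<\pi^n_r,(\p_r+\Delta)H_r\>+\alpha\,\p_uH_r(0)-\beta\,\p_uH_r(1)+\<\pi^n_r,\phi_r\>-Q^\eps_r(\pi^n_r)+R_r
\]
and $|R_r|\leq\int_0^1|(\p_uH_r)^2-\phi_r|\,du+o(1)$. If $\phi=0$, the term $O(\eps)$ is absent.
\end{proposition}

\begin{proof}
Up to $O(\eps)+o(1)$, we have $\frac1nF_r=\<\pi^n,H_r\>$ and $\frac1n\p_rF_r=\<\pi^n,\p_rH_r\>$. Moreover,
\[
n\,e^{-F}\mc L_ne^{F}\;=\;n\mc L_nA+n\mc L_nB+n\sum_\xi c(\eta,\xi)\,g\big(F(\xi)-F(\eta)\big)\,,\qquad g(z)=e^z-1-z\,,
\]
where $c(\eta,\xi)$ are the jump rates of $\mc L_n$. A boundary flip has rate at most $n^{-\theta}$ and does not change $B$. As $g(z)\leq Cz^2$ for bounded $z$, the flips contribute $o(1)$ to the last sum, by \eqref{A3}. An exchange changes $F$ by a quantity of order $1/n$. By \eqref{A2} and Lemma~\ref{quadratic}, the exchanges therefore contribute
\[
\frac1{2n}\sum_{x=1}^{n-2}\big(\p_uH_r(\tfrac xn)\big)^2\big(\eta(x)-\eta(x+1)\big)^2+O(\eps)+o(1)\,.
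\]
Replace $(\p_uH_r)^2$ by $\phi_r$ and call the error $R_r$. Since
\[
\tfrac12\big(\eta(x)-\eta(x+1)\big)^2\;=\;\tfrac12\big(\eta(x)+\eta(x+1)\big)-\eta(x)\eta(x+1)\,,
\]
the contribution of the exchanges becomes
\[
\<\pi^n,\phi_r\>-\frac1n\sum_{x=1}^{n-2}\phi_r(\tfrac xn)\,\eta(x)\eta(x+1)+R_r+O(\eps)+o(1)\,.
\]
Now add \eqref{A1} and \eqref{B1}. The products $\eta(x)\eta(x+1)$ cancel, and the formula follows. All terms $O(\eps)$ came from $B$, which is zero when $\phi=0$.
\end{proof}

Define
\begin{equation}\label{Psi}
\Psi^\eps(\pi)\;=\;\ell_H(\pi)-\int_0^T\big\{\<\pi_t,\phi_t\>-Q_t^\eps(\pi_t)\big\}\,dt\,,\qquad\pi\in\mc D\,.
\end{equation}
This function is bounded. It is continuous because $Q_t^\eps$ has a continuous kernel, and convergence in $\mc D$ implies convergence in $\mc M$ at time $T$ and at almost every time.

\begin{corollary}\label{laplace}
There is a constant $C$, independent of $\eps$, such that
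\[
\varlimsup_{n\to\infty}\Big|\frac1n\log\bb E_n\big[e^{n\Psi^\eps(\pi^n)}\big]\Big|\;\leq\;\big\|(\p_uH)^2-\phi\big\|_1+C\eps\,.
\]
\end{corollary}

\begin{proof}
Since $\<\pi^n_0,H_0\>\to\<\gamma,H_0\>$, Proposition~\ref{expansion} bounds $|\frac1n\log M_T-\Psi^\eps(\pi^n)|$ by the right side plus $o(1)$, on every trajectory starting from $\eta^n$. It remains to use $\bb E_n[M_T]=1$.
\end{proof}

\section{The rate function}\label{s4}

This section is deterministic. We begin with the usual Hilbert space representation of $I$.

\begin{lemma}\label{riesz}
If $I(\rho)<\infty$, there is a function $E_\rho$ with $\|E_\rho\|_\rho^2=I(\rho)$ such that, for all $H\in\Sth$,
\begin{equation}\label{E}
\ell_H(\rho)\;=\;2\,\<\!\<\chi(\rho)E_\rho,\p_uH\>\!\>\qquad\text{and}\qquad I(\rho)-J_H(\rho)\;=\;\|E_\rho-\p_uH\|_\rho^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $J_{sH}(\rho)\leq I(\rho)$ for all real $s$, we have $\ell_H(\rho)^2\leq4I(\rho)\|\p_uH\|_\rho^2$. The Riesz theorem gives $E_\rho$, in the $\|\cdot\|_\rho$-closure of $\{\p_uH:H\in\Sth\}$, satisfying the first identity. Then $J_H(\rho)=\|E_\rho\|_\rho^2-\|E_\rho-\p_uH\|^2_\rho$, and the supremum over $H$ is $\|E_\rho\|_\rho^2$.
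\end{proof}

\subsection{An estimate for the heat equation}
For $\delta>0$, let $\psi_\delta(r)=\sqrt{r^2+\delta^2}$. From $\psi_\delta''(r)=\delta^2(r^2+\delta^2)^{-3/2}$ we get
\begin{equation}\label{psi}
0\leq\psi_\delta''(r)\leq1/\delta\,,\qquad r^2\psi_\delta''(r)\leq\delta\,.
\end{equation}

\begin{lemma}\label{heat}
Let $\rho,\rho'\in\mc D_0$ and $G\in L^2([0,T]\times[0,1])$ be such that
\[
\ell_H(\rho')-\ell_H(\rho)\;=\;\<\!\<G,\p_uH\>\!\>\qquad\text{for all }H\in\Sth\,.
\]
Then $w=\rho'-\rho$ belongs to $\Sob$ and $w_0=0$. If $\theta>1$, then $\<w_t,1\>=0$ for all $t$. Moreover, for every $\delta>0$,
\begin{equation}\label{L1}
\sup_{t\leq T}\,\<|w_t|,1\>\;\leq\;\delta+\tfrac12\,\<\!\<\psi_\delta''(w),G^2\>\!\>\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $\{e_k\}$ be the sine basis $\{\sqrt2\sin(k\pi u)\}_{k\geq1}$ of $L^2[0,1]$ if $\theta<1$, and the cosine basis $\{1\}\cup\{\sqrt2\cos(k\pi u)\}_{k\geq1}$ if $\theta>1$. Put
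\[
y_k(t)\;=\;\<w_t,e_k\>-\int_0^t\big\{\<w_s,\Delta e_k\>+\<G_s,\p_ue_k\>\big\}\,ds\,.
\]
For $f\in C^1[0,T]$, the hypothesis with $H_t(u)=f(t)e_k(u)$ reads $y_k(T)f(T)=\int_0^Ty_kf'\,dt$. Taking $f=1$ gives $y_k(T)=0$. Hence $y_k=0$ almost everywhere, and then everywhere by right continuity. This shows that $w_0=0$ and, using $e_0=1$ when $\theta>1$, that $\<w_t,1\>=0$.

Let $w^N_t$ be the partial sum, up to frequency $N$, of $w_t$ in the basis $\{e_k\}$. Let $G^N_t$ be the partial sum of $G_t$ in the \emph{other} basis: cosines if $\theta<1$, sines if $\theta>1$. For $k\leq N$ we have $\<G_t,\p_ue_k\>=\<G_t^N,\p_ue_k\>=-\<\p_uG^N_t,e_k\>$, and $\p_uG^N_t$ lies in the span of these $e_k$. Thus the identities $y_k=0$ say that $w^N$ is absolutely continuous in time and
\[
\p_tw^N\;=\;\p_u\big(\p_uw^N-G^N\big)\,,\qquad w^N_0=0\,.
\]
Let $\psi\in C^2(\bb R)$ be convex with $\psi'(0)=0$. Multiply the equation by $\psi'(w^N)$ and integrate by parts. There are no boundary terms: at $u=0,1$ we have $w^N=0$ if $\theta<1$, and $\p_uw^N=G^N=0$ if $\theta>1$. Using $p(q-p)\leq\frac12(q^2-p^2)$ with $p=\p_uw^N$ and $q=G^N$, we obtain
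\begin{equation}\label{entropy}
\<\psi(w^N_t),1\>+\frac12\int_0^t\big\<\psi''(w_s^N),(\p_uw_s^N)^2\big\>\,ds\;\leq\;\psi(0)+\frac12\,\<\!\<\psi''(w^N),(G^N)^2\>\!\>\,.
\end{equation}
As $N\to\infty$, we have $w^N\to w$ and $G^N\to G$ in $L^2([0,T]\times[0,1])$, and $w^N_t\to w_t$ in $L^2[0,1]$ for each $t$. The choice $\psi(r)=r^2$ gives $\|\p_uw^N\|_2\leq\|G\|_2$, so $w\in\Sob$. The choice $\psi=\psi_\delta$ gives \eqref{L1} in the limit, because $|r|\leq\psi_\delta(r)$ and $\psi_\delta''$ is bounded and continuous.
\end{proof}

\subsection{Identification of the rate function}

\begin{proposition}\label{same}
We have $I=\I(\cdot\,|\gamma)$ on $\mc D$.
\end{proposition}

\begin{proof}
Suppose that $I(\rho)<\infty$. By (F4) and \eqref{E}, Lemma~\ref{heat} applies to the difference $\rho-\lambda$, with $G=2\chi(\rho)E_\rho\in L^2$. Since $\lambda\in\mc A_\theta$, it gives $\rho\in\mc A_\theta$. So both functions are infinite outside $\mc A_\theta$.

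Let $\rho\in\mc A_\theta$. For $\theta<1$ the two definitions coincide. For $\theta>1$, an integration by parts gives $\ell^\theta_H(\rho)=\ell_H(\rho)$ when $H\in\Sth$. It remains to see that the supremum over $C^{1,2}$ is no larger than the one over $\Sth$. Given $H\in C^{1,2}$, the partial sums $H^N$ of its cosine series in $u$ belong to $\Sth$. The functions $H^N_0$, $H^N_T$, $\p_tH^N$ and $\p_uH^N$ converge in $L^2$ to $H_0$, $H_T$, $\p_tH$ and $\p_uH$, the last because $\p_uH^N$ is a partial sum of the sine series of $\p_uH$. By \eqref{ellN}, $J_{H^N}(\rho)\to\ell_H^\theta(\rho)-\|\p_uH\|_\rho^2$.
\end{proof}

\subsection{Stability}
The next result says that two trajectories which share a sequence of almost optimal test functions are close and have almost the same cost.

\begin{proposition}\label{stability}
Let $\rho\in\mc D_0$ be bounded away from $0$ and $1$, with $I(\rho)<\infty$. Let $H^j\in\Sth$ and $\rho^j\in\mc D_0$ satisfy $I(\rho^j)<\infty$,
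\[
I(\rho)-J_{H^j}(\rho)\to0\qquad\text{and}\qquad I(\rho^j)-J_{H^j}(\rho^j)\to0\,.
\]
Then $\sup_{t\leq T}\<|\rho^j_t-\rho_t|,1\>\to0$ and $I(\rho^j)\to I(\rho)$.
\end{proposition}

\begin{proof}
Write $E=E_\rho$ and $E^j=E_{\rho^j}$. Since $\chi(\rho)$ is bounded below, $E\in L^2$, and \eqref{E} gives $\|E-\p_uH^j\|_2\to0$. Using \eqref{E} for $\rho^j$, and $\chi\leq\frac14$, we get
\[
\kappa_j\;:=\;\|E^j-E\|_{\rho^j}\;\leq\;\|E^j-\p_uH^j\|_{\rho^j}+\tfrac12\|\p_uH^j-E\|_2\;\longrightarrow\;0\,.
\]
Apply Lemma~\ref{heat} to $w=\rho^j-\rho$, with
\[
G\;=\;2\chi(\rho^j)E^j-2\chi(\rho)E\;=\;2\chi(\rho^j)(E^j-E)+2\big(\chi(\rho^j)-\chi(\rho)\big)E\,.
\]
As $\chi$ is $1$-Lipschitz on $[0,1]$, we have $G^2\leq2\chi(\rho^j)(E^j-E)^2+8w^2E^2$. By \eqref{L1} and \eqref{psi},
\[
\sup_{t\leq T}\,\<|\rho^j_t-\rho_t|,1\>\;\leq\;\delta+\frac{\kappa_j^2}\delta+4\delta\,\|E\|_2^2\,.
\]
Letting $j\to\infty$ and then $\delta\downarrow0$ proves the first assertion. In particular $\chi(\rho^j)\to\chi(\rho)$ boundedly and in measure, so $\|E\|_{\rho^j}\to\|E\|_\rho=I(\rho)^{1/2}$. The second assertion follows, because $I(\rho^j)^{1/2}=\|E^j\|_{\rho^j}$ differs from $\|E\|_{\rho^j}$ by at most $\kappa_j$.
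\end{proof}

\section{Large deviations upper bound}\label{s5}

\subsection{Exponential tightness}
The argument is the standard one; compare \cite[Chapter 10]{kl}.

\begin{lemma}\label{tight}
The sequence $\{\bb Q_n\}$ is exponentially tight in $\mc D$.
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(0,1)$ and $\kappa,m>0$. Proposition~\ref{expansion} with $H=mf$ and $\phi=0$ gives
\[
\tfrac1n\log(M_t/M_s)\;\geq\;m\,\<\pi^n_t-\pi^n_s,f\>-C_{m,f}\,(t-s)-o(1)\,.
\]
By Doob's inequality for the mean one martingale $\{M_t/M_s\}_{t\geq s}$,
\[
\varlimsup_{n\to\infty}\frac1n\log\bb P_n\Big[\sup_{s\leq t\leq(s+\delta)\wedge T}\<\pi^n_t-\pi^n_s,f\>>\kappa\Big]\;\leq\;-m\kappa+C_{m,f}\,\delta\,.
\]
Apply this to $\pm f$ and to the finitely many $s\in\delta\bb Z\cap[0,T]$. Letting $\delta\downarrow0$ and then $m\to\infty$, we obtain
\begin{equation}\label{modulus}
\lim_{\delta\downarrow0}\varlimsup_{n\to\infty}\frac1n\log\bb P_n\Big[\sup_{|t-s|\leq\delta}|\<\pi^n_t-\pi^n_s,f\>|>3\kappa\Big]\;=\;-\infty\,.
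\end{equation}
For continuous $g$ we have $|\<\pi^n_t,g\>|\leq\int_0^1|g|\,du+o(1)$. By approximation in $L^1$, \eqref{modulus} therefore holds for all $f\in C[0,1]$ and $\kappa>0$. It then holds with $|\<\pi^n_t-\pi^n_s,f\>|$ replaced by $d(\pi^n_t,\pi^n_s)$, where $d(\mu,\nu)=\sum_{i\geq1}2^{-i}|\<\mu-\nu,f_i\>|$ and $\{f_i\}$ is dense in the unit ball of $C[0,1]$.

Fix $L\geq1$. By (F2), for each $j\geq1$ there is $\delta_j>0$ such that $\bb Q_n[\omega'(\pi,\delta_j)>1/j]\leq e^{-nLj}$ for all large $n$. Decreasing $\delta_j$ makes this true also for the finitely many remaining $n$. The set $\bigcap_j\{\omega'(\pi,\delta_j)\leq1/j\}$ is relatively compact, and its complement has probability at most $2e^{-nL}$.
\end{proof}

\subsection{Limit rate functions}
By Lemma~\ref{tight} and (F3), every subsequence of $\{\bb Q_n\}$ has a further subsequence satisfying a large deviations principle. We call its rate function a \emph{limit rate function}. Such a function has compact level sets, and in particular is lower semicontinuous.

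\begin{proposition}\label{identity}
Let $\tilde I$ be a limit rate function. Then $\tilde I=+\infty$ outside $\mc D_0$, and
\begin{equation}\label{key}
\sup_{\rho\in\mc D_0}\big\{J_H(\rho)-\tilde I(\rho)\big\}\;=\;0\qquad\text{for every }H\in\Sth\,.
\end{equation}
In particular, $\tilde I\geq I$.
\end{proposition}

\begin{proof}
A trajectory outside $\mc D_0$ belongs to a set $\{\pi:\sup_t\<\pi_t,f\>>\int_0^1f\,du+\kappa\}$, for some continuous $f\geq0$ and $\kappa>0$. This set is open, and it has $\bb Q_n$-probability zero for large $n$. Hence $\tilde I=+\infty$ on it.

Fix $H$, and let $\phi$ and $\eps$ be as in Section~\ref{s3}. Put $\sigma=\|(\p_uH)^2-\phi\|_1$. Corollary~\ref{laplace} and Varadhan's lemma give
\begin{equation}\label{approx}
\Big|\sup_{\mc D_0}\big\{\Psi^\eps-\tilde I\big\}\Big|\;\leq\;\sigma+C\eps\,.
\end{equation}
Let $\rho\in\mc D_0$, extended by zero outside $[0,1]$. A change of variables in \eqref{Q} gives
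\[
Q_t^\eps(\rho_t)\;=\;\int_{\bb R}\iota_\eps(r)\int_{\bb R}\phi_t(u)\,\rho_t(u-\tfrac r2)\,\rho_t(u+\tfrac r2)\,du\,dr\,.
\]
This converges to $\<\rho_t^2,\phi_t\>$ as $\eps\downarrow0$, by continuity of translations in $L^1$. It is also at most $\<\rho_t^2,\phi_t\>+C\eps$, uniformly in $\rho$, because $pq\leq\frac12(p^2+q^2)$ and $\phi$ is non-negative and Lipschitz. Thus, with $\Psi^0(\rho)=\ell_H(\rho)-\<\!\<\chi(\rho),\phi\>\!\>$, we have on $\mc D_0$
\[
\Psi^\eps\to\Psi^0\ \text{ pointwise}\qquad\text{and}\qquad\Psi^\eps\leq\Psi^0+C\eps\,.
\]
These two properties imply that the supremum in \eqref{approx} converges to $\sup_{\mc D_0}\{\Psi^0-\tilde I\}$, which therefore lies in $[-\sigma,\sigma]$. Since $|\Psi^0-J_H|\leq\sigma$, the left side of \eqref{key} lies in $[-2\sigma,2\sigma]$. We can make $\sigma$ arbitrarily small by the choice of $\phi$, so \eqref{key} holds. It implies $\tilde I\geq J_H$ on $\mc D_0$ for all $H$, that is, $\tilde I\geq I$.
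\end{proof}

\begin{proof}[Proof of Theorem~\ref{LDP} a)]
Let $\mc C$ be closed. Choose a subsequence along which $\frac1n\log\bb Q_n[\mc C]$ converges to its upper limit, and a further subsequence with a limit rate function $\tilde I$. The upper limit is at most $-\inf_{\mc C}\tilde I\leq-\inf_{\mc C}I$, and $I=\I(\cdot\,|\gamma)$ by Proposition~\ref{same}.
\end{proof}

\section{Large deviations lower bound}\label{s6}

\begin{proposition}\label{lower}
Every limit rate function $\tilde I$ equals $I$.
\end{proposition}

\begin{proof}
It remains to show that $\tilde I(\rho)\leq I(\rho)$ when $I(\rho)<\infty$.

Assume first that $\rho$ is bounded away from $0$ and $1$. Choose $H^j\in\Sth$ with $J_{H^j}(\rho)\to I(\rho)$. By Proposition~\ref{identity} there are $\rho^j\in\mc D_0$ such that
\[
J_{H^j}(\rho^j)\;\leq\;I(\rho^j)\;\leq\;\tilde I(\rho^j)\;\leq\;J_{H^j}(\rho^j)+\tfrac1j\,.
\]
Proposition~\ref{stability} applies, so $\rho^j\to\rho$ in $\mc D$ and $I(\rho^j)\to I(\rho)$. By lower semicontinuity,
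\[
\tilde I(\rho)\;\leq\;\varliminf_{j\to\infty}\tilde I(\rho^j)\;=\;\lim_{j\to\infty}I(\rho^j)\;=\;I(\rho)\,.
\]

For general $\rho$ and $s\in(0,1)$, let $\rho^{(s)}=(1-s)\rho+s\lambda$. By (F4), this trajectory is bounded away from $0$ and $1$. Since $\ell_H$ is affine and $\chi$ is concave, each $J_H$ is convex on $\mc D_0$, and so is $I$. As $I(\lambda)=0$, we get $I(\rho^{(s)})\leq(1-s)I(\rho)$. The first case gives $\tilde I(\rho^{(s)})\leq I(\rho)$. Finally $\rho^{(s)}\to\rho$ uniformly as $s\downarrow0$, and lower semicontinuity yields $\tilde I(\rho)\leq I(\rho)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{LDP}]
Let $\mc O$ be open. Choose a subsequence along which $\frac1n\log\bb Q_n[\mc O]$ converges to its lower limit, and a further subsequence with a limit rate function $\tilde I$. The lower limit is at least $-\inf_{\mc O}\tilde I$. By Propositions~\ref{lower} and~\ref{same}, $\tilde I=\I(\cdot\,|\gamma)$. This proves b), and shows also that $\I(\cdot\,|\gamma)$ has compact level sets.
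\end{proof}

\end{document}
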